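# Counterfactual Regret by Undoing the Last Override

Claude

*Autonomous unpublished manuscript*

## Abstract

Counterfactual regret minimization (CFR) learns separately at each information set, yet its play withstands deviations that alter many decisions at once. Morrill et al. showed that it is observably sequentially hindsight rational for counterfactual and external deviations in every finite game with perfect recall. We give a short proof of their result, with the same bounds, directly from the definition of counterfactual value. If a deviation plays to every information set that it overrides, then undoing a last override costs exactly one immediate counterfactual regret. Undoing all the overrides proves both of the theorems on which their result rests. The argument needs no value recursion, sequence form, or reach-weighted regret decomposition.

## 1 Introduction

In a general-sum game, a learner can be judged by asking whether some systematic change to its past play would have earned more. In a sequential game, the question can be asked again from each of the learner's decision points. Morrill et al. (2021a) call the resulting criterion *observable sequential hindsight rationality*. Their main result is that CFR (Zinkevich et al. 2007) meets it for blind counterfactual and external deviations.

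That result rests on two theorems, which we cite by their numbers in the corrected arXiv version. Their Theorem 2 bounds the regret for a deviation that follows one path to a target. Their Theorem 3 passes from such deviations to external ones, which may branch. Both proofs begin with a recursion that expresses a counterfactual value through immediate payoffs and successor values. The first unrolls it along a path. The second turns it into an inequality between maximum regrets and then inducts on height. Farina, Kroer, and Sandholm (2019) and Morrill et al. (2021b) also argue recursively.

A shorter known route is the *performance difference identity* (Kakade and Langford 2002), which writes a change in value as a reach-weighted sum of local changes. Versions for games appear in Tian, Gong, and Jiang (2020), Bai et al. (2022, proof of Lemma E.1), Liu et al. (2023, Lemma E.1), and Li and Huang (2026, Appendix A.2). As a formula, our Lemma 1 is a special case of that identity, and we do not claim it as new.

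We show that neither the recursion nor the general identity has to be established. A deviation can be dismantled in an order such that each step is, by definition, an immediate counterfactual regret. The idea of examining a last point of disagreement comes from the classical proof of the one-shot deviation principle (see Osborne and Rubinstein 1994, and Hendon, Jacobsen, and Sloth 1996 for the principle under imperfect information). Zhang (2022, Proposition 4.3) applies a variant of that principle to exact correlated equilibria, while deriving CFR's quantitative bound by recursion. Here the idea supplies the quantitative bounds themselves.

## 2 Extensive-Form Games

Consider a finite game with perfect recall, any number of players, and chance. Fix a player $i$ with information sets $\mathcal I_i$, action sets $\mathcal A(J)$, and utility $u_i$ on the terminal histories $\mathcal Z$. A behavioral strategy $\pi_i$ assigns an action distribution $\pi_i(J)$ to each $J\in\mathcal I_i$. Pure strategies, written $s_i$, are the deterministic case. In a profile $\pi=(\pi_i,\pi_{-i})$, the component $\pi_{-i}$ includes chance.

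Perfect recall means that all histories in $J$ are preceded by the same sequence of player $i$'s information sets and actions. Write $I\prec J$ if $I$ occurs in that sequence. This is a strict partial order, and no history visits an information set twice. We add a symbol $\varnothing$ for the start of the game, preceding every information set. A *starting point* is an element of $\mathcal I_i\cup\{\varnothing\}$. The letters $J$ and $K$ always denote members of $\mathcal I_i$.

For $I\preceq J$, a strategy *plays from $I$ to $J$* if, at each $K$ with $I\preceq K\prec J$, it takes the action leading to $J$ with probability one. The product of $\pi_i$'s probabilities over the whole sequence preceding $I$ is $P(I;\pi_i)$, with $P(\varnothing;\pi_i)=1$.

Let $\mathcal Z(I)$ be the terminal histories passing through $I$, with $\mathcal Z(\varnothing)=\mathcal Z$. The *counterfactual value* of $I$ is
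$$
v(I;\pi)=\sum_{z\in\mathcal Z(I)}P(z;\pi_{-i})\,P(I,z;\pi_i)\,u_i(z). \tag{1}
$$
Here $P(z;\pi_{-i})$ multiplies the probabilities of all actions in $z$ taken by chance and the other players. The factor $P(I,z;\pi_i)$ multiplies those of player $i$'s actions in $z$ at information sets $K\succeq I$. In particular, $v(\varnothing;\pi)$ is player $i$'s expected utility. We write $v_J(\sigma;\pi)$ for $v(J;\pi)$ with $\pi_i(J)$ replaced by the distribution $\sigma$.

## 3 Deviations and Online Play

### 3.1 Deviation Types

An *action transformation* at $J$ is a map $\psi:\mathcal A(J)\to\mathcal A(J)$, acting on distributions by pushforward. The constant maps form $\Phi_J^{\rm EX}$ and are identified with actions. The *internal* transformations $b\to a$, which replace $b$ by $a$ and fix all other actions, form $\Phi_J^{\rm IN}$.

Each deviation $\phi$ considered here applies transformations $\phi_J$ at some information sets and leaves the strategy alone elsewhere. We call these transformations its *overrides*.

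**External deviations:** Every information set $J$ is overridden by the constant $s_i'(J)$, for a fixed pure strategy $s_i'$.

**Counterfactual deviations:** Each predecessor of a target $I^\odot$ is overridden by the action leading to $I^\odot$, and a transformation $\phi^\odot$ is applied at the target. The deviation is *blind* if $\phi^\odot$ is constant and *informed* if it is internal.

### 3.2 Regret

The *full regret* from $I$ and the *immediate counterfactual regret* at $J$ are
$$
\rho_I(\phi;\pi)=v(I;\phi(\pi_i),\pi_{-i})-v(I;\pi),
\qquad
r_J(\psi;\pi)=v_J(\psi(\pi_i(J));\pi)-v(J;\pi).
$$
For any sequence of profiles $\pi^1,\dots,\pi^T$, denote their sums over rounds by $\rho_I^{1:T}(\phi)$ and $r_J^{1:T}(\psi)$. Let $R_J^T(\Psi)=\max_{\psi\in\Psi}r_J^{1:T}(\psi)$ and $x^+=\max\{x,0\}$. CFR places a learner at each $J$ that guarantees $(R_J^T(\Phi_J^{\rm EX}))^+=o(T)$.

The *empirical distribution* $\mu^T$ picks a round $t$ uniformly and then draws a pure profile $s$ from $\pi^t$, independently at each information set and chance node. By (1), $r_J(\psi;\pi)$ is a linear combination of products containing at most one probability from each of these locations. Independence therefore gives
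$$
\mathbb E_{s\sim\mu^T}[r_J(\psi;s)]=\tfrac1T\,r_J^{1:T}(\psi). \tag{2}
$$
Like Morrill et al., we represent mixed strategies behaviorally. One can instead define a mixed profile's regrets as expectations over its pure profiles. Then (2) holds by definition, and the proofs below apply to each pure profile before averaging.

## 4 CFR and Counterfactual Deviations

### 4.1 Undoing Overrides

**Intuition:** Suppose that a deviation plays to each set that it overrides, and let $J$ be an overridden set with no override after it. The player heads straight for $J$ and returns to its original strategy afterward. These are exactly the conditions under which counterfactual values at $J$ are defined. The override at $J$ is therefore worth its immediate counterfactual regret. Removing it leaves a smaller deviation of the same kind.

**Lemma 1.** *Let $\pi$ be a profile, $I$ a starting point, and $D\subseteq\{J:J\succeq I\}$. If $\pi_i'$ agrees with $\pi_i$ outside $D$ and plays from $I$ to every member of $D$, then*
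$$
v(I;\pi_i',\pi_{-i})-v(I;\pi)=\sum_{J\in D}\big[v_J(\pi_i'(J);\pi)-v(J;\pi)\big].
$$

Complete proofs of the lemma and both theorems are in Appendix B.

**Relation to earlier proofs:** The closest argument we know is that of Bai et al. (2022). Working in a layered game, they interpolate between two strategies one layer at a time, and expand each difference as a reach-weighted sum over that layer. Liu et al. (2023) use recursively defined subtree values, and Li and Huang (2026) telescope over the information-set tree. Our proof also adds up one-step differences, but the individual steps require no calculation. Each concerns a single information set that the player plays to with certainty, so it can be read off from (1).

### 4.2 Intermediate Counterfactual Regret

Choosing $D$ to be a path gives the first theorem.

**Theorem 1** (Morrill et al. 2021a, Theorem 2). *Let $I_0\preceq I^\odot$, and let $\Phi^\odot$ be any set of action transformations at $I^\odot$. Suppose that $\phi$ plays from $I_0$ to $I^\odot$, applies $\phi^\odot\in\Phi^\odot$ there, and changes nothing else. Then*
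$$
\rho_{I_0}^{1:T}(\phi)\le R_{I^\odot}^T(\Phi^\odot)+\sum_{I_0\preceq J\prec I^\odot}R_J^T(\Phi_J^{\rm EX}).
$$

## 5 Observable Sequential Rationality

Following Morrill et al. (2021a, Definition 5), the *observable sequential rationality gap* of a distribution $\mu$ over pure profiles, at $I$ and for deviations $\Phi$, is
$$
G_I(\mu,\Phi)=\max_{\phi\in\Phi}\Big(\mathbb E_{s\sim\mu}\big[P(I;\phi(s_i))\,\rho_I(\phi;s)\big]\Big)^+.
$$
A learner is observably sequentially hindsight rational for $\Phi$ if $G_I(\mu^T,\Phi)\to0$ at every information set. At $I=\varnothing$, the gap is the ordinary incentive to deviate.

For an external deviation, we choose $D$ to be all the information sets that it plays to. Lemma 1 applies to this branching set just as it does to a path.

**Theorem 2.** *For each $J$, let $\Phi_J\supseteq\Phi_J^{\rm EX}$ be a set of action transformations. Let $\Phi$ consist of the external deviations and the counterfactual deviations with $\phi^\odot\in\Phi_{I^\odot}$. For every sequence of profiles and every starting point $I$,*
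$$
G_I(\mu^T,\Phi)\le\frac1T\sum_{J\succeq I}\big(R_J^T(\Phi_J)\big)^+. \tag{3}
$$
*In particular* (Morrill et al. 2021a, Theorem 3), *let $f(T)\ge0$, and let $d_J(\phi)$ count the overrides of $\phi$ at or after $J$. Suppose that $\frac1T\rho_J^{1:T}(\phi)\le d_J(\phi)f(T)$ for every $J$ and every blind counterfactual deviation $\phi$. Then the gap for blind counterfactual and external deviations is at most $|\mathcal I_i|f(T)$ at every starting point.*

The factor $|\mathcal I_i|$ cannot be improved in general (Appendix A.2). Taking $\Phi_J=\Phi_J^{\rm EX}$ in (3) gives the characterization of CFR.

**Corollary 1.** *CFR is hindsight rational and observably sequentially hindsight rational for blind counterfactual and external deviations. Every gap is at most $\frac1T\sum_J(R_J^T(\Phi_J^{\rm EX}))^+$. In self-play this holds for every player, so the empirical distribution approaches observable sequential counterfactual coarse-correlated equilibrium, with gaps vanishing at that rate.*

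For informed deviations, take $\Phi_J=\Phi_J^{\rm IN}\cup\Phi_J^{\rm EX}$. A no-internal-regret learner controls this whole set, because
$$
r_J(a;\pi)=\sum_b\pi_i(b\mid J)\big[v_J(a;\pi)-v_J(b;\pi)\big]=\sum_b r_J(b\to a;\pi).
$$

**Corollary 2.** *With no-internal-regret learners, the same conclusions hold for informed counterfactual deviations and observable sequential counterfactual correlated equilibrium. Every gap is at most $\frac1T\sum_J(R_J^T(\Phi_J^{\rm IN}\cup\Phi_J^{\rm EX}))^+$.*

These statements contain Corollaries 1–4 of Morrill et al. (2021a). The case $I=\varnothing$ of Corollary 1 also recovers the original CFR bound (Zinkevich et al. 2007, Theorem 3), which we have not assumed.

## 6 Conclusions

CFR's guarantees for counterfactual and external deviations have a common explanation. Once irrelevant overrides are discarded, a deviation of either type plays to every information set that it changes. Its overrides can then be removed from last to first, and each removal costs one immediate counterfactual regret. The guarantee is sequential because the same removals can be evaluated from any starting point.

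## Appendix A: Game Examples

The proofs do not depend on these examples.

### A.1 MacQueen's Example

This game is due to MacQueen and is reported by Morrill et al. (2021a). Player one either chooses Left and receives $1$, or chooses Right. After Right, player two makes a public binary choice. Player one then chooses Left for $-2$ or Right for $2$. The recommendations tell player one to choose Left everywhere and are uniform for player two.

The expected immediate regret for Right is $-3$ at the root and $2$ at each later information set. By Lemma 1, choosing Right at the root and on one branch gains $-3+2=-1$. Choosing it everywhere gains $-3+2+2=1$. Thus bounds on path sums from the root do not control a branching sum. Observable sequential rationality does, because it bounds each summand.

### A.2 Stop or Continue

A single player faces $n$ consecutive choices between Stop and Continue. Stopping at the $k$th pays $(k-1)f$, and continuing throughout pays $nf$, where $f>0$. Recommend Stop everywhere.

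At each information set, the immediate regret is $f$ for Continue and $0$ for Stop. Lemma 1 shows that the hypothesis in the second part of Theorem 2 holds with $f(T)=f$. The gap at the first information set is $nf=|\mathcal I_i|f$.

## Appendix B: Technical Results

### B.1 Undoing Overrides

**Proof of Lemma 1.** If $D$ is empty, both sides vanish. Otherwise, choose $J\in D$ with no successor in $D$. Obtain $\pi_i''$ from $\pi_i'$ by resetting its distribution at $J$ to $\pi_i(J)$, and compare the sums (1) at $I$ for these two strategies.

The terms with $z\notin\mathcal Z(J)$ are identical. Along each $z\in\mathcal Z(J)$, both strategies play from $I$ to $J$ with probability one and agree with $\pi_i$ after $J$. By definition, these terms total $v_J(\pi_i'(J);\pi)$ for $\pi_i'$ and $v(J;\pi)$ for $\pi_i''$. The reset therefore subtracts exactly the summand for $J$.

Since $J$ precedes no other member of $D$, the strategy $\pi_i''$ satisfies the hypothesis with $D\setminus\{J\}$. Repeat until $D$ is empty. ∎

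### B.2 Counterfactual Deviations

**Proof of Theorem 1.** Apply Lemma 1 from $I_0$ with $\pi=\pi^t$, $\pi_i'=\phi(\pi_i^t)$, and $D=\{J:I_0\preceq J\preceq I^\odot\}$. Summing over $t$ gives
$$
\rho_{I_0}^{1:T}(\phi)=\sum_{J\in D}r_J^{1:T}(\phi_J).
$$
The transformation at the target belongs to $\Phi^\odot$, and the others are constant. Bound each term by the corresponding maximum. ∎

### B.3 Observable Sequential Rationality

**Proof of Theorem 2.** Fix $I$ and $\phi\in\Phi$. We choose a set $D\subseteq\{J:J\succeq I\}$, independent of the pure profile $s$, such that
$$
P(I;\phi(s_i))\,\rho_I(\phi;s)=\sum_{J\in D}r_J(\phi_J;s). \tag{4}
$$

*Suppose $\phi$ is counterfactual.* If $I\not\preceq I^\odot$, then $\phi$ changes nothing at or after $I$, so take $D$ empty. Otherwise $P(I;\phi(s_i))=1$, and we take $D=\{J:I\preceq J\preceq I^\odot\}$. Overrides before $I$ do not appear in (1), so Lemma 1 gives (4).

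*Suppose $\phi$ is external, with output $s_i'$.* If $P(I;s_i')=0$, take $D$ empty. Otherwise $P(I;s_i')=1$, and we let $D$ consist of all $J\succeq I$ that $s_i'$ plays to from $I$. A player who starts at $I$ and copies $s_i'$ on $D$ never acts outside $D$. Discarding the overrides outside $D$ therefore changes neither the value at $I$ nor the sets played to from $I$, and Lemma 1 gives (4).

In both cases $\phi_J\in\Phi_J$ for all $J\in D$. By (2), the expectation of (4) under $\mu^T$ is
$$
\frac1T\sum_{J\in D}r_J^{1:T}(\phi_J)\le\frac1T\sum_{J\succeq I}\big(R_J^T(\Phi_J)\big)^+.
$$
The right side is nonnegative and independent of $\phi$, which proves (3).

For the second part, let $\phi$ be the blind counterfactual deviation with target $J$ and action $a$. Then $d_J(\phi)=1$ and $\rho_J^{1:T}(\phi)=r_J^{1:T}(a)$. The hypothesis thus gives $R_J^T(\Phi_J^{\rm EX})\le Tf(T)$ for every $J$. Substituting into (3) bounds the gap by $|\mathcal I_i|f(T)$. ∎
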